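\documentclass[reqno]{amsart}

\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^\infty}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\GG}{\Gamma\backslash G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[An Abramov formula for locally compact groups]{An Abramov formula for stationary spaces of locally compact groups}
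\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact second countable group with an admissible probability measure $\mu$, and let $\Gamma$ be a closed recurrent subgroup, for instance a lattice. We construct a probability measure $\theta$ on $\Gamma$ with the same Furstenberg-Poisson boundary, such that every $(G,\mu)$-stationary space becomes $(\Gamma,\theta)$-stationary after a change of measure within its class. The Furstenberg entropy is multiplied by a constant that does not depend on the space, and that for lattices is a normalized covolume. No condition is imposed on the density, the moments or the entropy of $\mu$.

The change of measure is not needed if $\mu$ is absolutely continuous and has all exponential moments. In general it cannot be avoided, already in $\mathrm{PSL}_2(\R)$.

For an open recurrent subgroup and its hitting measure, the constant is the index, finite or not. This removes the hypotheses of discreteness, finite entropy and finite index from a theorem of Hartman, Lima and Tamuz.
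\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a locally compact second countable group, let $\mu$ be a Borel probability measure on $G$, and let $Z_n=X_1\cdots X_n$ be the random walk with independent increments of law $\mu$. The measure $\mu$ is \emph{generating} if its support generates a dense subsemigroup. It is \emph{admissible} if, in addition, some convolution power $\mu^n$ is not singular to Haar measure. A closed subgroup $\Gamma$ is \emph{recurrent} if there is a compact $V\subset G$ such that, almost surely, $Z_n\in\Gamma V$ for infinitely many $n$. When $\mu$ is generating and $\Gamma$ is open, this means that the walk returns to $\Gamma$ itself. The law of its position at the first return is then called the \emph{hitting measure}.

A $G$-space $(X,\nu)$ is $(G,\mu)$-stationary if $\mu*\nu=\nu$. Its Furstenberg entropy $h_\mu(X,\nu)\in[0,\infty]$ is the $\mu$-average of the relative entropy of $g\nu$ with respect to $\nu$. Hartman, Lima and Tamuz~\cite{HLT} proved that if $G$ is countable, $\mu$ is generating with finite entropy and $\Gamma$ has finite index, then passing to the hitting measure multiplies the Furstenberg entropy by $[G:\Gamma]$. This is a counterpart of Abramov's formula for induced transformations~\cite{Abramov}. We first show that none of countability, finite entropy and finite index is needed. Throughout, $0\cdot\infty=0$.

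\begin{theorem}[Abramov formula for stopping times]\label{thm stop}
Let $\mu$ be any probability measure on $G$, let $\tau$ be an almost surely finite, possibly randomized, stopping time, and let $\theta$ be the law of $Z_\tau$. Then every $(G,\mu)$-stationary space $(X,\nu)$ is $\theta$-stationary, and
\[
h_\theta(X,\nu)=\E{\tau}\cdot h_\mu(X,\nu).
\]
In particular, if $\mu$ is generating and $\theta$ is the hitting measure of an open recurrent subgroup $\Gamma$, then
\[
h_\theta(X,\nu)=[G:\Gamma]\cdot h_\mu(X,\nu).
\]
\end{theorem}

For the random walk entropy of a countable group, the first formula was proved by Forghani~\cite{Forghani} when the entropy of $\mu$ and $\E{\tau}$ are finite, after a special case due to Kaimanovich~\cite{Kai83}. Zhang~\cite{Zhang} recently showed, for countable groups, that $\E{\tau}$ must be finite if $\mu$ and $\theta$ are generating with finite entropy and $\mu$ has positive random walk entropy.

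Theorem~\ref{thm stop} says nothing about a lattice in a non-discrete group, which the walk typically never hits. Our main result covers every closed recurrent subgroup.

\begin{theorem}[Abramov formula for closed subgroups]\label{thm main}
Let $\mu$ be an admissible measure on $G$ and let $\Gamma$ be a closed recurrent subgroup. Let $\lambda$ be any probability measure on $G$ with a bounded, compactly supported density. There are a probability measure $\theta$ on $\Gamma$, equivalent to the Haar measure of $\Gamma$, and a constant $\kappa\in(0,\infty]$ with the following properties.
\begin{enumerate}[(a)]
\item For every $(G,\mu)$-stationary space $(X,\nu)$, the measure $\lambda*\nu$ is equivalent to $\nu$, it is $\theta$-stationary, and
\[
h_\theta(X,\lambda*\nu)=\kappa\cdot h_\mu(X,\nu).
\]
\item If $(X,\nu)$ is the Furstenberg-Poisson boundary of $(G,\mu)$, then $(X,\lambda*\nu)$ is the Furstenberg-Poisson boundary of $(\Gamma,\theta)$.
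\item If $\Gamma$ is a lattice and $\mu$ is symmetric, then $\theta$ is symmetric.
\end{enumerate}
\end{theorem}

The replacement of a random walk by one on a lattice goes back to Furstenberg~\cite{Fur71}; see~\cite[Proposition VI.4.1]{Margulis} for compactly supported densities. For Brownian motion it was developed by Lyons and Sullivan~\cite{LS}, and in that setting the proportionality of the asymptotic entropies and the symmetry of $\theta$ were studied by Kaimanovich~\cite{Kai92} and by Ballmann and Ledrappier~\cite{BL}. For general locally compact groups there are two recent results. Anderson-Sackaney, de Laat, Samei and Wiersma~\cite{ALSW} obtain discretizations with moment bounds for cocompact lattices and bounded, compactly supported densities. Derimay~\cite{Derimay} obtains a discretization with the same boundary for every lattice, when $\mu$ has a continuous compactly supported density or satisfies a Harnack-type condition (H). To our knowledge, (a) is new for lattices in general locally compact groups even under these assumptions, and (b) was not known for arbitrary admissible measures.

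Our construction follows the Furstenberg-Lyons-Sullivan scheme, in the form of the splitting technique of Nummelin~\cite{Nummelin} and Athreya and Ney~\cite{AN}. It depends on $\lambda$, on a bounded, compactly supported probability density $\psi$, and on a small $\eps>0$. Roughly, a walker at $g$ is captured by $\gamma\in\Gamma$ at rate $\eps\psi(\gamma^{-1}g)$, and is then released according to $\gamma\lambda$. The measure $\theta$ describes the displacement between consecutive captures, and $\kappa$ is the mean time between them. The next result computes $\kappa$. It is the analogue of the identity $\E{\tau}=[G:\Gamma]$ of~\cite{HLT}.

\begin{theorem}[Kac formula for closed subgroups]\label{thm kac}
Let $\mu$ be admissible and let $\Gamma$ be a closed subgroup. Then $\GG$ carries a $\mu$-stationary probability measure if and only if $\Gamma$ is recurrent and $\kappa<\infty$. This holds in particular if $\Gamma$ is cocompact or has finite covolume. If $\Gamma$ is a lattice, then
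\[
\kappa=\covol(\Gamma)/\eps.
\]
\end{theorem}

One choice of $\lambda,\psi,\eps$ serves all lattices in a uniformly discrete family. Within such a family, $\kappa$ is therefore the covolume for a single normalization of Haar measure.

One would like Theorem~\ref{thm main} to hold for $\nu$ itself, as Theorem~\ref{thm stop} does. This is true for a large class of measures, but false in general. Below, $|g|$ denotes a word length.

\begin{theorem}\label{thm exact}
\leavevmode
\begin{enumerate}[(a)]
\item Let $G$ be compactly generated, and let $\mu$ be generating and absolutely continuous, with $\int e^{t|g|}d\mu(g)<\infty$ for all $t$. For every closed recurrent subgroup there are $\theta$ and $\kappa$ such that parts (a) and (b) of Theorem~\ref{thm main} hold with $\nu$ in place of $\lambda*\nu$.
\item There are admissible measures $\mu_1,\mu_2$ on $\mathrm{PSL}_2(\R)$, and a space $(X,\nu)$ that is stationary for both, with the following properties. The measure $\mu_1$ is compactly supported. The measure $\mu_2$ has a bounded continuous density and a finite exponential moment. The only probability measure $\theta$ that is supported on a discrete subgroup and satisfies $\theta*\nu=\nu$ is $\delta_e$.
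\end{enumerate}
\end{theorem}

Thus in (a) absolute continuity cannot be weakened to admissibility, and ``for all $t$'' cannot be weakened to ``for some $t>0$''.

The formula also extends to $\Gamma$-spaces on which $G$ does not act. In this form it compares possibly finite quantities even when $\kappa=\infty$, in the spirit of Krengel's entropy for infinite measures~\cite{Krengel}.

\begin{theorem}[Abramov formula for induced spaces]\label{thm ind}
Let $\theta,\kappa$ be as in Theorem~\ref{thm main} or Theorem~\ref{thm exact}(a). Alternatively, let $\mu$ be generating, let $\theta$ be the hitting measure of an open recurrent subgroup $\Gamma$, and let $\kappa=[G:\Gamma]$. Suppose that $\GG$ carries a nonzero $G$-invariant Radon measure. Then every $(\Gamma,\theta)$-stationary space $(Y,\eta)$ induces a $G$-space $\widehat Y$ with a $\mu$-stationary measure $\widehat\eta$ of total mass $\kappa$, given by Eq.~\ref{eq induced}, and
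\[
h_\theta(Y,\eta)=h_\mu(\widehat Y,\widehat\eta).
\]
In particular, if $\kappa<\infty$ then $h_\theta(Y,\eta)=\kappa\cdot h_\mu(\widehat Y,\widehat\eta/\kappa)$.
\end{theorem}

A related lifting from finite index subgroups is used in~\cite{HT}. We close with the consequences for the random walk entropy $h(\cdot,\cdot)$.

\begin{corollary}\label{cor rw}
\leavevmode
\begin{enumerate}[(a)]
\item Let $G$ be countable, let $\mu$ be generating, and let $\Gamma$ be a recurrent subgroup with hitting measure $\theta$. If $\Gamma$ has finite index, or if $(G,\mu)$ has a nontrivial Furstenberg-Poisson boundary, then $h(\Gamma,\theta)=[G:\Gamma]\cdot h(G,\mu)$ in $[0,\infty]$.
\item Let $\Gamma$ be a lattice in a compactly generated group $G$, and let $\mu$ be admissible with finite first moment and boundary $(B,\nu)$. Then the measure $\theta$ of Theorem~\ref{thm main} has finite entropy, and $h(\Gamma,\theta)=\kappa\cdot h_\mu(B,\nu)$.
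\end{enumerate}
\end{corollary}

Section~\ref{sec prelim} collects definitions and introduces splittings. In Section~\ref{sec kac} we construct splittings and prove Theorem~\ref{thm kac}. Section~\ref{sec abramov} contains the proofs of the Abramov formulas and of Corollary~\ref{cor rw}, and Section~\ref{sec exact} that of Theorem~\ref{thm exact}. A lemma needed for measures of infinite entropy is deferred to Appendix~\ref{app}.

\section{Preliminaries}\label{sec prelim}

All spaces are standard Borel, and all actions are jointly Borel. We fix a left Haar measure $m$ on $G$, and write $g\alpha$ for the translate of a measure $\alpha$ by $g$.

\subsection{Random walks and harmonic functions}

A \emph{stopping time} is taken with respect to any filtration $(\F_n)$ such that $X_n$ is $\F_n$-measurable and $X_{n+1}$ is independent of $\F_n$. This allows extra randomness. Let $\HH(G,\mu)$ be the space of bounded Borel functions with $f(g)=\int f(gh)\,d\mu(h)$ for all $g$, equipped with the supremum norm. Put
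\[
\mu_{[N]}=\mu+\cdots+\mu^N,\qquad \bar\mu=\sum_{n\ge1}2^{-n}\mu^n .
\]
The $\bar\mu$-walk is the $\mu$-walk observed at the times when an independent fair coin shows heads. Since $2\bar\mu=\mu+\mu*\bar\mu=\mu+\bar\mu*\mu$, the measures $\mu$ and $\bar\mu$ have the same bounded harmonic functions and the same stationary probability measures.

\begin{lemma}\label{lem adm}
Let $\mu$ be admissible.
\begin{enumerate}[(a)]
\item For all compact $L,L'\subset G$ there are $N$ and $c>0$ such that $v\mu_{[N]}\ge c\,m|_{L'}$ for all $v\in L$. The same holds with $\bar\mu$ in place of $\mu_{[N]}$.
\item A function in $\HH(G,\mu)$ that attains its infimum or supremum is constant.
\item If $\nu$ is a $\mu$-stationary probability measure, then $\lambda*\nu$ is equivalent to $\nu$ for every probability measure $\lambda$ on $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some $\mu^k$ dominates a nonzero measure with a bounded, compactly supported density. The convolution square of that density is continuous, so $\mu^{2k}\ge c\,m|_U$ for a nonempty open set $U$. Given $g\in G$, choose a nonempty open set $W$ and a neighborhood $U_g$ of $g$ with $W^{-1}U_g\subset U$, and choose $j$ with $\mu^j(W)>0$. Then $\mu^{j+2k}\ge c\,\mu^j(W)\,m|_{U_g}$. Now cover $L^{-1}L'$ by finitely many sets $U_g$.

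(b) We may assume that $f\ge0$ and $f(g_0)=0$. By (a), $f=0$ almost everywhere for $m$. Hence $f(g)=\int f(gh)\,d\mu^n(h)$ is at most $\|f\|$ times the mass of the singular part of $\mu^n$. This mass is submultiplicative in $n$ and is less than one for some $n$, so it tends to zero.

(c) Apply (b) to $g\mapsto g\nu(A)$.
\end{proof}

\subsection{Stationary spaces and entropy}

For $\sigma$-finite measures $\alpha\ll\beta$ with $r=d\alpha/d\beta$, put
\[
D(\alpha\|\beta)=\int(r\log r-r+1)\,d\beta,
\]
and put $D(\alpha\|\beta)=\infty$ if $\alpha\not\ll\beta$. For probability measures this is the usual relative entropy. In that case, let $D_\PP(\alpha\|\beta)=\sum_{A\in\PP}\alpha(A)\log(\alpha(A)/\beta(A))$ for a finite partition $\PP$. If finite partitions $\PP_k$ increase and generate the Borel $\sigma$-algebra, then
\begin{equation}\label{eq partitions}
D_{\PP_k}(\alpha\|\beta)\uparrow D(\alpha\|\beta);
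\end{equation}
see~\cite{Gray}. The \emph{Furstenberg entropy} of a $\mu$-stationary measure $\nu$ on $X$ is
\[
h_\mu(X,\nu)=\int_G D(g\nu\|\nu)\,d\mu(g).
\]
Since $D(g\nu\|\nu)=D(\nu\|g^{-1}\nu)$, this agrees with the definition in~\cite{HLT}. Stationary spaces are probability spaces, except for $(\widehat Y,\widehat\eta)$ in Theorem~\ref{thm ind}.

\subsection{Furstenberg-Poisson boundary}

For admissible $\mu$, the \emph{Furstenberg-Poisson boundary} is the stationary space $(B,\nu)$, unique up to isomorphism, for which $F_\mu f(g)=g\nu(f)$ defines an isometric bijection from $L^\infty(B,\nu)$ to $\HH(G,\mu)$; see~\cite{BS}.

For countable $G$, let $H(\mu)$ be the Shannon entropy and let $h(G,\mu)=\lim H(\mu^n)/n$ be the \emph{random walk entropy}. It is infinite exactly when $H(\mu)$ is.

\begin{theorem}[Kaimanovich and Vershik~\cite{KV}]\label{thm KV}
If $G$ is countable, $\mu$ is generating and $H(\mu)<\infty$, then $h_\mu(X,\nu)\le h(G,\mu)$ for every stationary space, with equality for the Furstenberg-Poisson boundary.
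\end{theorem}

\subsection{Splittings and the induced walk}

Let $\Gamma$ be a closed subgroup and let $\sigma$ be a probability measure on $G$, which will be either $\mu$ or $\bar\mu$. We regard a Borel family of measures $(Q_g)$ as a kernel, so that $Qf(g)=Q_g(f)$ and $\lambda Q=\int Q_g\,d\lambda(g)$.

\begin{definition}
A \emph{splitting} of $\sigma$ along $\Gamma$ consists of a probability measure $\lambda$ on $G$ and a Borel family $(S_g)_{g\in G}$ of finite measures on $\Gamma$ such that, for all $g\in G$ and $\gamma\in\Gamma$,
\begin{enumerate}
\item[(S1)] $S_{\gamma g}=\gamma S_g$;
\item[(S2)] $Q_g=g\sigma-S_g*\lambda$ is a nonnegative measure;
\item[(S3)] $Q^n1(g)\to0$ as $n\to\infty$.
\end{enumerate}
\end{definition}

Put $s(g)=S_g(\Gamma)=1-Q1(g)$, which is a function on $\GG$. Conditions (S1) and (S2) let us run the $\sigma$-walk as follows. From $g$, with probability $s(g)$ a \emph{capture} occurs: we draw $\gamma$ from $S_g/s(g)$ and move according to $\gamma\lambda$. Otherwise we move according to $Q_g/(1-s(g))$. Condition (S3) says that a capture eventually occurs, or equivalently that $\sum_{n\ge0}Q^ns=1$. Define
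\[
\theta_g=\sum_{n\ge0}\delta_gQ^nS,\qquad
\omega=\sum_{n\ge0}\lambda Q^n,\qquad
\theta=\int\theta_g\,d\lambda(g)=\omega S .
\]
Then $\theta_g$ and $\theta$ are probability measures on $\Gamma$, and $\theta_{\gamma g}=\gamma\theta_g$. Let $\pi$ be the image of $\omega$ in $\GG$, and note that $\pi(s)=1$.

\begin{example}\label{ex open}
Let $\mu$ be generating and let $\Gamma$ be open and recurrent. The walk projects to an irreducible recurrent chain on the countable set $\GG$, so it hits $\Gamma$ from every starting point. Take $\sigma=\lambda=\mu$, with $S_g=\delta_g$ for $g\in\Gamma$ and $S_g=0$ otherwise. This is a splitting, $\theta$ is the hitting measure, and $\omega(G)$ is the expected return time to $\Gamma$.
\end{example}

The following is the argument of Furstenberg~\cite{Fur71} and Lyons and Sullivan~\cite{LS}, in the present notation.

\begin{proposition}\label{prop harm}
For every splitting, $\Lambda f(\gamma)=\int f(\gamma g)\,d\lambda(g)$ defines an isometric bijection $\Lambda:\HH(G,\sigma)\to\HH(\Gamma,\theta)$. Its inverse sends $u$ to the function $g\mapsto\theta_g(u)$.
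\end{proposition}

\begin{proof}
If $f\in\HH(G,\sigma)$, then $f=Qf+S\Lambda f$ by (S2). Iterating and using (S3) gives $f(g)=\theta_g(\Lambda f)$. Hence
\[
\Lambda f(\gamma)=\int\theta_{\gamma g}(\Lambda f)\,d\lambda(g)=\gamma\theta(\Lambda f),
\]
so $\Lambda f$ is $\theta$-harmonic.

Conversely, let $u\in\HH(\Gamma,\theta)$ and $f=\sum_nQ^nSu$, so that $f(g)=\theta_g(u)$. Then $\Lambda f(\gamma)=\gamma\theta(u)=u(\gamma)$, and therefore $g\sigma(f)=Qf(g)+Su(g)=f(g)$. The two maps are mutually inverse contractions, hence isometries.
\end{proof}

\section{Expected capture time and covolume: a Kac formula}\label{sec kac}

In this section we construct splittings of $\bar\mu$ and identify the measure $\pi$. We begin with a standard recurrence statement.

\begin{lemma}\label{lem rec}
Let $\mu$ be admissible and let $\Gamma$ be closed.
\begin{enumerate}[(a)]
\item If $\Gamma$ is recurrent, then there is a compact $V$ such that the $\bar\mu$-walk almost surely visits $\Gamma V$ infinitely often, from every starting point.
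\item If $\GG$ carries a $\mu$-stationary probability measure, then $\Gamma$ is recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
For compact $V$, let $q_V(g)$ be the probability that the $\mu$-walk from $g$ visits $\Gamma V$ infinitely often. This function is harmonic. By Lemma~\ref{lem adm}(b), if it equals one somewhere then it equals one everywhere. This gives (a), since the independent coin shows heads at infinitely many of the visits. For (b), choose $V$ whose image in $\GG$ has positive stationary measure. By Poincar\'e recurrence, $q_V=1$ at some point.
\end{proof}

\begin{definition}
A probability measure $\lambda$ on $G$ is \emph{small} if for every compact $L$ there is $C$ such that $\lambda\le C\,v\bar\mu$ for all $v\in L$.
\end{definition}

By Lemma~\ref{lem adm}(a), probability measures with a bounded, compactly supported density are small. Let $m_\Gamma$ be a left Haar measure on $\Gamma$, which we take to be counting measure if $\Gamma$ is discrete.

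\begin{proposition}\label{prop exist}
Let $\mu$ be admissible, let $\Gamma$ be closed and recurrent, and let $\lambda$ be small. Let $\psi\ge0$ be a bounded, compactly supported Borel function with $\int\psi\,dm=1$. For all sufficiently small $\eps>0$, the measure $\lambda$ and the family
\[
dS_g(\gamma)=2\eps\,\psi(\gamma^{-1}g)\,dm_\Gamma(\gamma)
\]
form a splitting of $\bar\mu$ along $\Gamma$. The resulting measure $\theta$ is equivalent to $m_\Gamma$.
\end{proposition}

\begin{proof}
Condition (S1) is the left invariance of $m_\Gamma$. Let $W=\supp\psi$. The function $s$ is $\Gamma$-invariant and vanishes off $\Gamma W$, so
\[
\sup s\le2\eps\,\|\psi\|\,m_\Gamma(\Gamma\cap WW^{-1}).
\]
Choose $C$ with $\lambda\le C\,v\bar\mu$ for $v\in W$. If $\gamma^{-1}g\in W$, then $\gamma\lambda\le C\,g\bar\mu$. Thus $S_g*\lambda\le Cs(g)\,g\bar\mu$. For small $\eps$ we get $Q_g\ge\frac12g\bar\mu$, and in particular (S2).

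For (S3) we use L\'evy's form of the Borel-Cantelli lemma: if $\xi_n\in[0,1]$ is an adapted sequence, then almost surely $\sum\xi_n=\infty$ if and only if $\sum\E{\xi_{n+1}\mid\F_n}=\infty$. By Tonelli's theorem $\int s\,dm>0$, so $\int_{L'}s\,dm>0$ for some compact $L'$. Take $V$ from Lemma~\ref{lem rec}(a). By Lemma~\ref{lem adm}(a) and $\Gamma$-invariance, $g\bar\mu(s)$ is bounded below by a positive constant for $g\in\Gamma V$. Hence the $\bar\mu$-walk $(\bar Z_n)$, from any starting point, satisfies $\sum_n(\bar Z_n\bar\mu)(s)=\infty$ almost surely. By L\'evy's lemma, $\sum_ns(\bar Z_n)=\infty$. Now $s(\bar Z_n)$ is the conditional probability of a capture at the step leaving $\bar Z_n$. A second application of the lemma shows that a capture occurs almost surely.

Finally, $\theta$ has density $2\eps\int\psi(\gamma^{-1}g)\,d\omega(g)$ with respect to $m_\Gamma$. This density is everywhere positive, because $\omega\ge\lambda Q\ge\frac12\lambda*\bar\mu$ and $m\ll\lambda*\bar\mu$.
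\end{proof}

The admissible range of $\eps$ depends on $\Gamma$ only through a bound on $m_\Gamma(\Gamma\cap WW^{-1})$. This is the uniformity mentioned after Theorem~\ref{thm kac}. For the splitting of Proposition~\ref{prop exist} we define
\[
\kappa=2\,\omega(G)=2\,\pi(\GG).
\]
The factor $2$ is the mean number of $\mu$-steps in one $\bar\mu$-step.

\begin{proposition}\label{prop unique}
For every splitting of $\sigma$, the measure $\pi$ is stationary for the $\sigma$-walk on $\GG$. Every stationary measure $\pi'$ with $\pi'(s)<\infty$ equals $\pi'(s)\,\pi$.
\end{proposition}

\begin{proof}
Let $P$ be the transition kernel on $\GG$, and let $\lambda'$ be the image of $\lambda$. By (S1), $Q$ descends to $\GG$, and there $P_x=Q_x+s(x)\lambda'$. Hence $\pi P=\pi Q+\lambda'=\pi$.

Similarly $\pi'=\pi'Q+\pi'(s)\lambda'$, and iteration gives $\pi'\ge\pi'(s)\,\pi$. The function $u=\sum_{n\ge0}2^{-n-1}P^ns$ is everywhere positive, since $P\ge Q$ and $\sum Q^ns=1$. By stationarity, both $\pi'$ and $\pi'(s)\,\pi$ give $u$ the same finite integral $\pi'(s)$. So the two measures are equal.
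\end{proof}

In Example~\ref{ex open}, counting measure on $\GG$ is invariant and gives $s$ integral one. It therefore equals $\pi$, and we recover the formula $\E{\tau}=[G:\Gamma]$ of~\cite{HLT}.

\begin{proof}[Proof of Theorem~\ref{thm kac}]
If $\Gamma$ is recurrent and $\kappa<\infty$, then $\pi$ is finite and $\bar\mu$-stationary, hence $\mu$-stationary. Conversely, let $\pi'$ be a $\mu$-stationary probability measure. Then $\Gamma$ is recurrent by Lemma~\ref{lem rec}(b), and $\pi'=\pi'(s)\,\pi$ by Proposition~\ref{prop unique}. So $\pi$ is finite. Such a $\pi'$ exists if $\GG$ is compact or has a finite invariant measure.

If $\Gamma$ is a lattice, let $\vol$ be the invariant measure on $\GG$ induced by $m$. Then
\[
\vol(s)=2\eps\int_{\GG}\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}g)\,d\vol=2\eps\int_G\psi\,dm=2\eps .
\]
Thus $\pi=\vol/(2\eps)$ and $\kappa=\covol(\Gamma)/\eps$.
\end{proof}

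\section{Abramov formulas}\label{sec abramov}

The proof in~\cite{HLT} stops the unbounded martingale $D(Z_n\nu\|\nu)-n\,h_\mu(X,\nu)$ and estimates an error term. We work instead with finite partitions, for which entropies are bounded, and refine the partition only at the end. The result is a stopped form of the chain rule for mutual information, valid with no integrability assumption.

\begin{lemma}\label{lem chain}
Let $(\eta_n)_{n\ge0}$ be random probability measures on $Y$ such that $\eta_n(A)$ is an $(\F_n)$-martingale for every Borel set $A$. For every almost surely finite stopping time $\tau$,
\[
\E{D(\eta_\tau\|\eta_0)}=\E{\sum_{n<\tau}D(\eta_{n+1}\|\eta_n)}\quad\text{in }[0,\infty].
\]
\end{lemma}

\begin{proof}
Fix a finite partition $\PP$, and let $H_\PP(\alpha)=-\sum_{A\in\PP}\alpha(A)\log\alpha(A)$. This quantity lies in $[0,\log|\PP|]$. Suppose that $\alpha,\beta$ are random probability measures with $\E{\alpha(A)\mid\F}=\beta(A)$ for $A\in\PP$. Taking expectations in
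\[
D_\PP(\alpha\|\beta)+H_\PP(\alpha)=\sum_{A\in\PP}\alpha(A)\log\frac1{\beta(A)},
\]
and conditioning on $\F$ on the right, we get
\[
\E{D_\PP(\alpha\|\beta)}=\E{H_\PP(\beta)}-\E{H_\PP(\alpha)}.
\]
By optional stopping for bounded martingales, this applies to $(\eta_{\tau\wedge(n+1)},\eta_{\tau\wedge n})$ and to $(\eta_\tau,\eta_0)$. Summing over $n$ and using bounded convergence,
\[
\E{\sum_{n<\tau}D_\PP(\eta_{n+1}\|\eta_n)}
=\E{H_\PP(\eta_0)}-\E{H_\PP(\eta_\tau)}
=\E{D_\PP(\eta_\tau\|\eta_0)}.
\]
Now use Eq.~\ref{eq partitions} and monotone convergence on both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm stop}]
By stationarity, $\eta_n=Z_n\nu$ is a martingale of measures. Optional stopping gives $\theta*\nu=\nu$. The variable $D(\eta_{n+1}\|\eta_n)=D(X_{n+1}\nu\|\nu)$ is independent of the event $\{\tau>n\}$. So Lemma~\ref{lem chain} gives
\[
h_\theta(X,\nu)=\sum_{n\ge0}\Prob{\tau>n}\cdot h_\mu(X,\nu)=\E{\tau}\cdot h_\mu(X,\nu).
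\]
For the return time to an open recurrent subgroup, $\E{\tau}=[G:\Gamma]$, as noted after Proposition~\ref{prop unique}.
\end{proof}

Now fix a splitting of $\sigma$ along $\Gamma$, and a $\Gamma$-space $Y$. A \emph{harmonic family} is a Borel family $(\eta_g)_{g\in G}$ of probability measures on $Y$ with
\[
\eta_{\gamma g}=\gamma\eta_g,\qquad \eta_g=\int\eta_{gh}\,d\sigma(h).
\]
Applying Proposition~\ref{prop harm} to the functions $g\mapsto\eta_g(A)$ and $\gamma\mapsto\gamma\eta(A)$, we see that
\begin{equation}\label{eq family}
\eta=\int\eta_g\,d\lambda(g),\qquad \eta_g=\theta_g*\eta
\end{equation}
is a bijection between harmonic families and $\theta$-stationary probability measures on $Y$. The function
\[
\phi_\sigma(g)=\int D(\eta_{gh}\|\eta_g)\,d\sigma(h)
\]
is $\Gamma$-invariant, so it is a function on $\GG$. Theorems~\ref{thm main} and~\ref{thm ind} both rest on the following identity.

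\begin{proposition}\label{prop general}
For every $(\Gamma,\theta)$-stationary space $(Y,\eta)$,
\[
h_\theta(Y,\eta)=\int_{\GG}\phi_\sigma\,d\pi .
\]
\end{proposition}

\begin{proof}
Let $\Gamma'$ be a copy of $\Gamma$ disjoint from $G$, and consider the following Markov chain on $G\sqcup\Gamma'$. From $\gamma\in\Gamma'$ it moves into $G$ with law $\gamma\lambda$. From $g\in G$ it moves into $G$ according to $Q_g$, or into $\Gamma'$ according to $S_g$.

Attach the measure $\gamma\eta$ to the state $\gamma\in\Gamma'$, and the measure $\eta_g$ to the state $g\in G$. By Eq.~\ref{eq family} and (S2), the attached measures form a martingale along the chain. The expected relative entropy of one step from $\gamma\in\Gamma'$ is
\[
I=\int D(\eta_g\|\eta)\,d\lambda(g),
\]
which does not depend on $\gamma$. From $g\in G$ it is
\[
J(g)=\int D(\eta_{g'}\|\eta_g)\,dQ_g(g')+\int D(\gamma\eta\|\eta_g)\,dS_g(\gamma).
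\]

We apply Lemma~\ref{lem chain} twice. First, start at $e\in\Gamma'$ and stop at the first return to $\Gamma'$, which occurs by (S3). The final state has law $\theta$, and the expected occupation measure of $G$ before that time is $\omega$. Hence
\[
h_\theta(Y,\eta)=I+\int J\,d\omega .
\]
Second, start at $g\in G$ and stop at the first return to $G$. The chain passes through $\Gamma'$ with probability $s(g)$, and the final state has law $Q_g+S_g*\lambda=g\sigma$. Hence
\[
\phi_\sigma(g)=J(g)+s(g)\,I .
\]
Integrate this against $\omega$ and use $\omega(s)=1$. All terms are nonnegative and nothing has been subtracted, so the conclusion holds in $[0,\infty]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We prove (a) and (b) for every small $\lambda$ and every splitting given by Proposition~\ref{prop exist}.

(a) The measures $\eta_g=g\nu$ form a harmonic family for $\bar\mu$. The corresponding $\theta$-stationary measure is $\lambda*\nu$, which is equivalent to $\nu$ by Lemma~\ref{lem adm}(c). The function $\phi_{\bar\mu}$ is constant and equal to $h_{\bar\mu}(X,\nu)$. By Theorem~\ref{thm stop} this is $2h_\mu(X,\nu)$. Proposition~\ref{prop general} now gives $h_\theta(X,\lambda*\nu)=\kappa\cdot h_\mu(X,\nu)$.

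(b) We have $L^\infty(X,\lambda*\nu)=L^\infty(X,\nu)$ and $\HH(G,\mu)=\HH(G,\bar\mu)$. The transform $F_\theta$ of $(X,\lambda*\nu)$ is $\Lambda\circ F_\mu$, which is an isometric bijection by Proposition~\ref{prop harm}.

(c) As in~\cite{BL}, we match capture with release: take $\psi=d\lambda/dm$, and put $\psi_\gamma(g)=\psi(\gamma^{-1}g)$. Since $G$ contains a lattice it is unimodular, so the transition operator of $\bar\mu$ is self-adjoint on $L^2(G,m)$. The measure $S_g*\lambda$ has density $2\eps\sum_\gamma\psi_\gamma(g)\psi_\gamma(g')$ at $g'$, which is symmetric in $g$ and $g'$. So $Q$ is self-adjoint, and it commutes with left translation by $\Gamma$. Therefore
\[
\theta(\gamma)=2\eps\sum_{n\ge0}\langle\psi,Q^n\psi_\gamma\rangle
=2\eps\sum_{n\ge0}\langle Q^n\psi_{\gamma^{-1}},\psi\rangle=\theta(\gamma^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm ind}]
We use the splitting that defines $\theta$. It is the one in Example~\ref{ex open}, or one given by Proposition~\ref{prop exist}. In either case $s$ is bounded with compact support in $\GG$. By Proposition~\ref{prop unique}, $\pi$ is a multiple of the invariant Radon measure. Put $\widehat\pi=\pi$ in the first case and $\widehat\pi=2\pi$ in the second, so that $\widehat\pi$ has total mass $\kappa$.

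Let $(\eta_g)$ be the harmonic family of $\eta$; it is harmonic for $\mu$ in both cases. We claim that
\begin{equation}\label{eq phi mu}
h_\theta(Y,\eta)=\int\phi_\mu\,d\widehat\pi .
\end{equation}
In the first case this is Proposition~\ref{prop general}. In the second, Lemma~\ref{lem chain} applied to $\eta_{gZ_k}$ gives $\phi_{\mu^n}(g)=\sum_{k<n}g\mu^k(\phi_\mu)$. Since $\pi$ is invariant, it follows that
\[
\int\phi_{\bar\mu}\,d\pi=\sum_{n\ge1}n2^{-n}\int\phi_\mu\,d\pi=2\int\phi_\mu\,d\pi,
\]
and Proposition~\ref{prop general} again gives the claim.

Let $\widehat Y$ be the quotient of $G\times Y$ by $(g,y)\sim(\gamma g,\gamma y)$, with the $G$-action $h[g,y]=[gh^{-1},y]$. For a measure $\alpha$ on $Y$, write $[g,\alpha]$ for its image under $y\mapsto[g,y]$. The measure $[g,\eta_g]$ depends only on $\Gamma g$, and we define
\begin{equation}\label{eq induced}
\widehat\eta=\int_{\GG}[g,\eta_g]\,d\widehat\pi(\Gamma g).
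\end{equation}
By invariance of $\widehat\pi$, we have $h\widehat\eta=\int[g,\eta_{gh}]\,d\widehat\pi(\Gamma g)$. Thus $\widehat\eta$ is $\mu$-stationary.

A Borel section identifies $\widehat Y$ with $(\GG)\times Y$, and both $h\widehat\eta$ and $\widehat\eta$ are integrals of fiber measures against $\widehat\pi$. Their Lebesgue decomposition and Radon-Nikodym derivative are therefore computed fiber by fiber, which gives
\[
D(h\widehat\eta\|\widehat\eta)=\int D(\eta_{gh}\|\eta_g)\,d\widehat\pi(\Gamma g).
\]
Integrate over $h$ and compare with Eq.~\ref{eq phi mu}. The last assertion of the theorem holds because $D(t\alpha\|t\beta)=tD(\alpha\|\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor rw}]
(a) The boundary $(B,\nu)$ of $(G,\mu)$ is also that of $(\Gamma,\theta)$, by Proposition~\ref{prop harm} and Example~\ref{ex open}. Let $\tau$ be the return time to $\Gamma$.

Suppose first that the index is finite. If $H(\mu)<\infty$, we are in the case treated in~\cite{HLT}. Indeed, $\theta(Z_\tau)\ge\mu(X_1)\cdots\mu(X_\tau)$, so Wald's identity gives $H(\theta)\le\E{\tau}H(\mu)<\infty$, and Theorems~\ref{thm stop} and~\ref{thm KV} apply. If $H(\mu)=\infty$, then $H(\theta)=\infty$ by Lemma~\ref{lem inf}, and both sides are infinite.

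Suppose next that the index is infinite and the boundary is nontrivial. Then $\nu$ is not invariant, so $h(G,\mu)\ge h_\mu(B,\nu)>0$. Hence $h(\Gamma,\theta)\ge h_\theta(B,\nu)=\infty$, and again both sides are infinite.

(b) Run the $\bar\mu$-walk $(\bar Z_n)$ with captures, starting from $\lambda$. Suppose that the first capture occurs at the step leaving $\bar Z_T$. Then $\E{T+1}=\kappa/2<\infty$, and the capturing element has law $\theta$ and lies in $\bar Z_T(\supp\psi)^{-1}$. The event $\{T\ge n\}$ is independent of the increment $\bar Z_n^{-1}\bar Z_{n+1}$, so
\[
\E{|\bar Z_T|}\le\int|g|\,d\lambda(g)+\E{T+1}\int|g|\,d\bar\mu(g)<\infty .
\]
Thus $\theta$ has a finite first moment for the word length of $G$. Since $\Gamma$ is discrete, the number of its elements of length at most $n$ grows at most exponentially. Hence $H(\theta)<\infty$, and Theorems~\ref{thm main} and~\ref{thm KV} give the formula.
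\end{proof}

\section{Keeping the stationary measure}\label{sec exact}

In this section we prove Theorem~\ref{thm exact}. If $\lambda$ is the law of the walk at a stopping time, then $\lambda*\nu=\nu$ for every stationary $\nu$. We proved Theorem~\ref{thm main}(a),(b) for all small $\lambda$, so for the first part it suffices to find a stopping time whose law is small.

Let $\beta$ be a probability measure with a bounded, compactly supported density. Then $\beta*\bar\mu$ is small. Indeed, for $v$ in a compact set, Lemma~\ref{lem adm}(a) gives $\beta\le C\,v\mu_{[N]}$, and $\mu^j*\bar\mu\le2^j\bar\mu$ for all $j$. Consequently, every probability measure dominated by a multiple of $\beta*\bar\mu$ is small.

\begin{proof}[Proof of Theorem~\ref{thm exact}(a)]
Let $K$ be a compact symmetric generating neighborhood of $e$, let $|g|=\min\{k\ge1:g\in K^k\}$, and let $\beta$ be the normalized restriction of $m$ to $K$. By Lemma~\ref{lem adm}(a) there are $N$ and $c>0$ with $v\mu_{[N]}\ge c\,m|_{K^2}$ for all $v\in K$. Averaging over $v$, we find $C$ such that
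\[
x\beta\le C\,\beta*\mu_{[N]}\qquad\text{for all }x\in K .
\]
By induction, $x\beta\le C^k\beta*(\mu_{[N]})^k$ for $x\in K^k$. Also $(\mu_{[N]})^k\le(N2^N)^k\bar\mu$. So there is $t>0$ such that
\begin{equation}\label{eq harnack}
x\beta\le e^{t|x|}\,\beta*\bar\mu\qquad\text{for all }x\in G .
\end{equation}

Let $E=\{g:|g|\le M,\ \frac{d\mu}{dm}(g)\le M\}$, and write $\mu'=\mu|_E$ and $\mu''=\mu-\mu'$. By dominated convergence we may choose $M$ so large that
\[
r=\int e^{t|g|}\,d\mu''(g)<1 .
\]
Stop the walk at the first $n$ with $X_n\in E$. The law of the stopped position is
\[
\lambda=\sum_{k\ge0}(\mu'')^k*\mu' .
\]
The measure $\mu'$ is dominated by a multiple of a finite sum of left translates of $\beta$. By Eq.~\ref{eq harnack}, there is $C'$ such that $x\mu'\le C'e^{t|x|}\beta*\bar\mu$ for all $x$. Since word length is subadditive,
\[
\lambda\le C'\Big(e^t+\sum_{k\ge1}r^k\Big)\,\beta*\bar\mu .
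\]
Hence $\lambda$ is small.
\end{proof}

\begin{remark}
Condition (H) of~\cite{Derimay} asks that $u\mu\ge c\mu$ for all $u$ near $e$. It gives $c\mu\le\beta*\mu\le2\beta*\bar\mu$ for $\beta$ supported near $e$, so $\mu$ itself is small. The conclusion of Theorem~\ref{thm exact}(a) therefore also holds for admissible measures satisfying (H).
\end{remark}

The obstruction in the second part is an unbounded Radon-Nikodym derivative. Such derivatives are studied for stationary actions in~\cite{AB}.

\begin{proof}[Proof of Theorem~\ref{thm exact}(b)]
Let $G=\mathrm{PSL}_2(\R)$ act on $X=\R\cup\{\infty\}$. The Cauchy measure $d\nu_0=dx/(\pi(1+x^2))$ is the only $\mathrm{PSO}(2)$-invariant probability measure on $X$. Let $\mu_0$ be a left $\mathrm{PSO}(2)$-invariant probability measure on $G$ whose density is continuous, compactly supported and positive at $e$. Then $\mu_0*\xi=\nu_0$ for every probability measure $\xi$ on $X$.

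Let $a\in G$ be the map $x\mapsto x/4$, and put
\[
\mu_1=\tfrac12\delta_a+\tfrac12\mu_0,\qquad
\mu_2=\sum_{k\ge0}2^{-k-1}a^k\mu_0,\qquad
\nu=\sum_{k\ge0}2^{-k-1}a^k\nu_0 .
\]
Since $G$ is connected, $\mu_1$ and $\mu_2$ are admissible. They have the stated regularity, and $\mu_1*\nu=\mu_2*\nu=\nu$. The density of $\nu$ with respect to $\nu_0$ is
\[
f(x)=\sum_{k\ge0}2^{-k-1}\frac{4^k(1+x^2)}{1+16^kx^2}.
\]
We have $f(x)\le1+x^{-2}$ for $x\neq0$, while $f(x)\ge2^{k-2}$ for $|x|\le4^{-k}$. So $f$ is essentially unbounded near $0$ and near no other point of $X$. For $g\in G$, the derivative $dg\nu_0/d\nu_0$ is continuous and positive on $X$. Hence $dg\nu/d\nu_0$ is essentially unbounded near $g\cdot0$.

Let $\theta$ be a probability measure on a discrete subgroup $\Gamma$ with $\theta*\nu=\nu$. If $\theta(\gamma)>0$, then $\theta(\gamma)\,\gamma\nu\le\nu$, which forces $\gamma\cdot0=0$. The stabilizer of a boundary point in a Fuchsian group is cyclic, so $\theta$ is supported on an abelian group. By the Choquet-Deny theorem, $\gamma\nu=\nu$ for every $\gamma\in\supp\theta$. A nontrivial element that fixes $0$ is parabolic or hyperbolic, and so it preserves no non-atomic probability measure on $X$. Therefore $\theta=\delta_e$.
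\end{proof}

\appendix

\section{A lemma on the entropy of stopped walks}\label{app}

The lemma below shows that a stopping time with finite mean cannot turn a measure of infinite entropy into one of finite entropy.

\begin{lemma}\label{lem inf}
Let $G$ be countable, let $\tau\ge1$ be a stopping time with $\E{\tau}<\infty$, and let $\theta$ be the law of $Z_\tau$. If $H(\theta)<\infty$, then $H(\mu)<\infty$.
\end{lemma}

\begin{proof}
For $g\in\supp\mu$, let
\[
n(g)=\big\lceil2\,\E{\tau-\log\theta(Z_\tau)\mid X_1=g}\big\rceil .
\]
Then $\sum_g\mu(g)n(g)\le2\E{\tau}+2H(\theta)+1<\infty$. The set $A_n=\{x:\theta(x)\ge e^{-n}\}$ has at most $e^n$ elements.

Suppose that $n(g)=n$. By Markov's inequality, given $X_1=g$, with probability at least $1/2$ we have both $\tau\le n$ and $Z_\tau\in A_n$. Given $X_1=g$, the law of $Z_{j+1}$ is $g\mu^j$. Hence
\[
\sum_{j=0}^{n-1}g\mu^j(A_n)\ge\frac12 .
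\]
On the other hand, $\sum_{g\in G}g\mu^j(A_n)=|A_n|$ for every $j$. So at most $2ne^n$ elements $g$ have $n(g)=n$, and therefore $\Sigma=\sum_ge^{-2n(g)}<\infty$. Gibbs' inequality now gives
\[
H(\mu)\le2\sum_g\mu(g)n(g)+\log\Sigma<\infty .\qedhere
\]
\end{proof}

\end{document}
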